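\documentclass[10pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\surf}{(\Sigma,\mathbb M,\mathbb O)}
\newcommand{\M}{\mathcal M}

\title[Caldero--Chapoton functions by zigzags]{Caldero--Chapoton functions for surfaces with orbifold points of order 3: a proof by zigzags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Labardini-Fragoso and Mou attached a gentle algebra to every triangulated unpunctured surface with orbifold points of order three. They showed that its Caldero--Chapoton map matches the reachable support $\tau$-tilting pairs with the seeds of Chekhov--Shapiro's generalized cluster algebra. We give a short elementary proof. An arc determines a zigzag path in the universal cover, and this one path yields the Laurent expansion of the arc, a projective presentation of its module, and the $\tau$-rigidity of that module.
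\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lambda lengths of arcs on a marked surface obey the Ptolemy relation, which makes them the cluster variables of a cluster algebra in the sense of Fomin--Zelevinsky \cite{FZ}; see Fomin--Shapiro--Thurston \cite{FST}. Chekhov--Shapiro \cite{CS} found that orbifold points lead to three-term exchange polynomials, and introduced \emph{generalized cluster algebras} to accommodate them. At a point of order $3$ the polynomial is $a^2+ab+b^2$.

Representation theory enters through the formula of Caldero--Chapoton \cite{CC}, which writes cluster variables in terms of Euler characteristics of quiver Grassmannians. Labardini-Fragoso--Velasco \cite{LV} established such a formula for a polygon with one orbifold point of order $3$. Labardini-Fragoso--Mou \cite{LM1} then treated all unpunctured surfaces with orbifold points of order $3$. Their proof combines reflection functors, stability conditions, motivic Hall algebras and scattering diagrams.

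Two further routes to the formula have appeared since. One develops mutations of decorated representations for quivers with loops and follows the modules of arcs through flips, case by case \cite[Section 9]{LM2}. The other, due to Banaian--Valdivieso \cite{BV}, identifies Caldero--Chapoton functions with the snake graph expansions of Banaian--Kelley \cite{BK} by comparing perfect matchings with submodules.

This note proves the main theorem of \cite{LM1} from the Pl\"ucker identity for $2\times2$ determinants and one triangular system of linear equations. The algebra stays fixed throughout. We assume no expansion formula, no description of the Auslander--Reiten translates of string modules, and no bijection between arcs and cluster variables.

\subsection{Zigzags}
Let $\kappa$ be a triangulation of such a surface. Because the orbifold points have order $3$, it lifts to an ordinary triangulation of the universal cover. Suppose that a lift $pq$ of an arc crosses the edges $l_1r_1,\dots,l_mr_m$, with the $l_i$ on its left. Its \emph{zigzag} is the path
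\[
p,\ r_1,\ l_1,\ r_2,\ l_2,\ \dots,\ r_m,\ l_m,\ q.
\]
Applying the Ptolemy relation once at each crossed edge expands the lambda length of $pq$, and the zigzag gives the leading term (Proposition \ref{prop:expansion}). The even and odd steps of the zigzag are also generators and relations for the string module of the arc (Proposition \ref{prop:presentation}). Every odd step goes from left to right, and this makes the equations for $\tau$-rigidity triangular (Proposition \ref{prop:rigid}).

\subsection{$\tau$-tilting theory and Caldero--Chapoton functions}
Let $\mathcal A(\kappa)$ and $\mathcal P(\kappa)$ be the generalized cluster algebra and the gentle algebra of $\kappa$, and let $n=|\kappa|$. Mutation attaches to each vertex $t$ of the $n$-regular tree a seed $((x_{i;t})_i,B(t))$ of $\mathcal A(\kappa)$ and a support $\tau$-tilting pair $\M_t=\bigoplus_i\M_{i;t}$ over $\mathcal P(\kappa)$.

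\begin{theorem}[{\cite[Theorem 1.1]{LM1}}]\label{thm:main}
We have $CC(\M_{i;t})=x_{i;t}$ for all $i$ and $t$. The Caldero--Chapoton map $CC$ is a bijection
\[
\{\text{reachable indecomposable $\tau$-rigid pairs of $\mathcal P(\kappa)$}\}/{\cong}\ \longrightarrow\ \{\text{cluster variables of $\mathcal A(\kappa)$}\},
\]
and $\M_t\mapsto((CC(\M_{i;t}))_i,B(t))$ is an isomorphism from the mutation graph of reachable support $\tau$-tilting pairs to the exchange graph of unlabeled seeds.
\end{theorem}

Apart from the elementary topology of triangulations and covers, the proof quotes four general facts. These are two basic statements of Adachi--Iyama--Reiten (Theorem \ref{thm:AIR}), the indecomposability of string modules \cite{BR}, and the equality $\chi(Z)=\chi(Z^{\mathbb C^*})$ for a complex variety $Z$ with an algebraic $\mathbb C^*$-action \cite{BB}.

\subsection{Relation to earlier work}
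The closest proof is that of \cite{BV}, which also works with string modules of arcs. Covers of orbifolds were used in this context in \cite{LV,PS}. Proposition \ref{prop:expansion} is a form of Schiffler's $T$-path formula \cite{S1,S2}, and the zigzag is an extremal complete $T$-path. For surfaces without orbifold points, Br\"ustle--Zhang \cite{BZ} matched that formula with the cluster character. Lemma \ref{lem:euler} and its method are due to Cerulli Irelli \cite{CI} and Haupt \cite{H}. The link between non-crossing and rigidity is familiar from \cite{CCS,ABCP,PPP}, and the idea of proving injectivity by changing the cluster is taken from \cite{LM1}. We prove what we need from these sources. Our contribution is to read the zigzag as a projective presentation, in general not minimal, and to derive the whole theorem from it. Pending arcs then need separate attention only in the description of a flip and its exchange relation.

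\subsection{Structure of the paper}
Section \ref{sec:cluster} fixes conventions. Section \ref{sec:cover} introduces zigzags and proves the expansion formula. Sections \ref{sec:modules} and \ref{sec:tau} construct the module of an arc and prove its $\tau$-rigidity. Theorem \ref{thm:main} is deduced in Section \ref{sec:CC}. An example and closing comments occupy Sections \ref{sec:example} and \ref{sec:final}.

\section{Generalized cluster algebras from surfaces with orbifold points}\label{sec:cluster}

Our conventions are those of \cite{LM1}. Let $\Sigma$ be a compact connected oriented surface with non-empty boundary. Fix a finite set $\mathbb M\subset\partial\Sigma$ meeting every boundary component and a finite set $\mathbb O$ of interior points. An \emph{arc} of $\surf$ is an isotopy class of simple curves in $\Sigma\setminus\mathbb O$ with endpoints in $\mathbb M$, neither contractible nor isotopic to a boundary segment. It is \emph{pending} if it bounds a monogon containing exactly one point of $\mathbb O$.

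A \emph{triangulation} $\sigma$ is a maximal set of pairwise non-crossing arcs, which we label $1,\dots,n$. It cuts $\Sigma$ into \emph{non-singular triangles}, which have three distinct sides, and \emph{singular triangles}, which are the monogons bounded by pending arcs. In particular, every arc of $\sigma$ lies on two different triangles.

In each triangle draw an arrow from each side to the next one clockwise; a singular triangle gives a loop. Deleting the boundary segments leaves a quiver $Q(\sigma)$ with vertex set $\sigma$. It has no $2$-cycle $i\to j\to i$ with $i\ne j$, since the two corresponding corners would surround an interior marked point. Put
\[
\bar b_{ij}=\#\{i\to j\}-\#\{j\to i\},\qquad B(\sigma)=(\bar b_{ij}d_j),
\]
where $d_j=2$ if $j$ is pending and $d_j=1$ otherwise.

Fix a triangulation $\kappa$, and let $\mathcal F=\mathbb C(x_1,\dots,x_n)$. Let $\mathbb T_n$ be the $n$-regular tree with root $t_0$, with the edges at each vertex labeled $1,\dots,n$.

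\begin{definition}
The \emph{seeds} $((x_{i;t})_i,B(t))$ of $\mathcal A(\kappa)$ are defined as follows. At $t_0$ the seed is $((x_i)_i,B(\kappa))$. Along an edge from $t$ to $t'$ labeled $k$, the matrix undergoes the Fomin--Zelevinsky mutation $\mu_k$ and only the $k$-th variable changes, according to
\begin{equation}\label{eq:mutation}
x_{k;t}\,x_{k;t'}=\sum_{\ell=0}^{d_k}\Big(\prod_j x_{j;t}^{[b_{jk}(t)]_+/d_k}\Big)^{\ell}\Big(\prod_j x_{j;t}^{[-b_{jk}(t)]_+/d_k}\Big)^{d_k-\ell}.
\end{equation}
Here $[b]_+=\max(b,0)$. The $x_{i;t}$ are the \emph{cluster variables}. The \emph{exchange graph} has the seeds up to relabeling as vertices and the mutations as edges.
\end{definition}

For each $t$ the elements $x_{1;t},\dots,x_{n;t}$ generate $\mathcal F$, so they are algebraically independent.

The \emph{flip} $\mu_k(\sigma)$ replaces an arc $k\in\sigma$ by an arc $k'$ in one of two ways. The sides named below may be boundary segments.

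\smallskip
\textbf{Case 1: $k$ is not pending.} The triangles $a_1\to k\to b_1\to a_1$ and $a_2\to k\to b_2\to a_2$ form a quadrilateral in which $a_1$ is opposite to $a_2$, and $k'$ is its other diagonal. The new triangles are $a_1\to b_2\to k'\to a_1$ and $a_2\to b_1\to k'\to a_2$.

\textbf{Case 2: $k$ is pending.} The singular triangle and its neighbor $a\to k\to b\to a$ form a digon, and $k'$ is the pending arc based at its other corner. The new non-singular triangle is $a\to b\to k'\to a$.

\begin{lemma}[cf.\ \cite{FeST,CS}]\label{lem:flip}
We have $B(\mu_k(\sigma))=\mu_k(B(\sigma))$. For a seed with matrix $B(\sigma)$ and variables $(X_j)_{j\in\sigma}$, relation \eqref{eq:mutation} reads
\begin{equation}\label{eq:exchange}
X_kX_{k'}=\begin{cases}X_{a_1}X_{a_2}+X_{b_1}X_{b_2}&\text{in Case 1},\\ X_a^2+X_aX_b+X_b^2&\text{in Case 2},\end{cases}
\end{equation}
where $X_j=1$ for a boundary segment $j$.
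\end{lemma}

\begin{proof}
Ignore the loops. In terms of $(\bar b_{ij})$, matrix mutation adds $d_k$ arrows $i\to j$ for each path $i\to k\to j$, reverses the arrows at $k$, and cancels $2$-cycles. In both cases this turns the old triangles into the new ones. Since $Q(\sigma)$ has no $2$-cycles, the two products in \eqref{eq:mutation} run over the arrows into $k$ and out of $k$, which gives \eqref{eq:exchange}.
\end{proof}

\section{Zigzags in the universal cover}\label{sec:cover}

\subsection{The cover}
A singular triangle is the quotient of an ordinary triangle by a rotation of order $3$. Unfold the singular triangles of $\kappa$ in this way. Starting from one triangle, glue a fresh copy of the appropriate neighbor across every free side that lies over an arc, and repeat indefinitely. The result is the universal orbifold cover $\pi\colon\widetilde\Sigma\to\Sigma$; see \cite[\S2]{Sc}. It is simply connected, and $\pi$ is branched of order $3$ over $\mathbb O$. The deck group $\Gamma$ permutes the lifts of any arc simply transitively.

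For any triangulation $\sigma$, the lifts of its arcs and of the boundary segments are the \emph{edges} of a triangulation $\widetilde\sigma$ of $\widetilde\Sigma$ into ordinary triangles. Its vertex set is $V=\pi^{-1}(\mathbb M)$. As $V$ lies on the boundary, $\widetilde\Sigma$ retracts onto the dual graph of $\widetilde\sigma$, which is therefore a tree. Thus $\widetilde\sigma$ is an increasing union of triangulated polygons, and $V$ has a clockwise cyclic order, independent of $\sigma$ and preserved by $\Gamma$.

We write $e\to e'$ if $e'$ follows $e$ clockwise in a triangle of $\widetilde\sigma$. An arrow of $Q(\sigma)$ starting (or ending) at $\pi(e)$ has a unique lift starting (or ending) at $e$.

A \emph{chord} is a pair of distinct points of $V$. Two chords \emph{cross} if their four endpoints are distinct and alternate. We identify a lift of an arc with its chord. Lifts of arcs of a single triangulation never cross.

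\begin{lemma}\label{lem:ptolemy}
There is a function $\lambda$ from chords to $\mathcal F$ such that $\lambda(e)=x_i$ if $e$ lifts $i\in\kappa$, $\lambda(e)=1$ if $e$ is a boundary edge, and the Ptolemy relation
\[
\lambda(pr)\lambda(qs)=\lambda(pq)\lambda(rs)+\lambda(ps)\lambda(qr)
\]
holds whenever $p,q,r,s$ are in cyclic order.
\end{lemma}

\begin{proof}
Cut the cyclic order to a linear order. We choose vectors $\omega_p\in\mathcal F^2$ for $p\in V$ and set $\lambda(pq)=\det(\omega_p,\omega_q)$ for $p<q$. Begin with two vectors having the required determinant on one edge of $\widetilde\kappa$, and add triangles one at a time along the dual tree. A triangle attached along $pq$ has one new vertex. Since $\omega_p,\omega_q$ form a basis, exactly one vector there gives the required values on the two new edges. The Ptolemy relation is the Pl\"ucker identity.
\end{proof}

We fix such a $\lambda$ and put $\lambda(pp)=0$.

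\subsection{The expansion formula}
Let $\sigma$ be a triangulation and $pq$ a chord. Let $e_1,\dots,e_m$ be the edges of $\widetilde\sigma$ that cross $pq$, in order from $p$ to $q$. Write $e_i=l_ir_i$ with $p,l_i,q,r_i$ in clockwise order, and put $l_0=p$ and $r_{m+1}=q$.

\begin{definition}
The \emph{zigzag} of $pq$ is the path $u_0,e_1,u_1,\dots,e_m,u_m$, where $u_j=l_jr_{j+1}$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\coordinate (p) at (0,0); \coordinate (q) at (7,0);
\coordinate (A) at (1.8,1); \coordinate (B) at (5.4,1);
\coordinate (C) at (1.6,-1); \coordinate (D) at (5.2,-1);
\draw[fill=gray!15] (p)--(A)--(B)--(q)--(D)--(C)--cycle;
\draw[dashed] (p)--(q);
\draw[very thick] (p)--(C)--(A)--(D)--(B)--(q);
\node[left] at (p) {$p$}; \node[right] at (q) {$q$};
\node[above] at (A) {$l_1=l_2$}; \node[above] at (B) {$l_3$};
\node[below] at (C) {$r_1$}; \node[below] at (D) {$r_2=r_3$};
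\node at (0.6,-0.7) {\small $u_0$}; \node at (6.4,0.7) {\small $u_3$};
\node at (1.95,-0.45) {\small $e_1$}; \node at (5.6,0.35) {\small $e_3$};
\node at (3.9,0.55) {\small $e_2=u_1=u_2$};
\end{tikzpicture}
\caption{A zigzag with $m=3$. It runs along $e_2$ three times.}
\end{figure}

If $m=0$, then $pq=u_0$ is an edge of $\widetilde\sigma$. If $m>0$, then $pq$ passes through triangles $\triangle_0,\dots,\triangle_m$, where $e_i$ separates $\triangle_{i-1}$ from $\triangle_i$, and $u_j$ is a side of $\triangle_j$. Name the sides of $\triangle_j$ so that
\[
u_j\to v_j\to w_j\to u_j.
\]
The sides crossed by $pq$ are then
\begin{equation}\label{eq:sides}
w_0=e_1,\qquad \{w_j,u_j\}=\{e_j,e_{j+1}\}\quad(0<j<m),\qquad w_m=e_m.
\end{equation}
Indeed, the triples $p,l_1,r_1$ and $r_m,l_m,q$ are clockwise, so $e_1\to u_0$ and $e_m\to u_m$. For $0<j<m$, either $l_j=l_{j+1}$ and $e_j\to e_{j+1}=u_j$, or $r_j=r_{j+1}$ and $e_{j+1}\to e_j=u_j$.

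Call a set $S\subseteq\{e_1,\dots,e_m\}$ \emph{closed} if $u_j\in S$ implies $w_j\in S$ for $0<j<m$. The empty set and the full set are closed.

\begin{proposition}\label{prop:expansion}
If $\lambda$ is non-zero on all edges of $\widetilde\sigma$, then
\[
\lambda(pq)=\frac{\lambda(u_0)\cdots\lambda(u_m)}{\lambda(e_1)\cdots\lambda(e_m)}\sum_{S\ \mathrm{closed}}\ \prod_{e\in S}Y_e,
\qquad\text{where}\quad Y_e=\frac{\prod_{e'\to e}\lambda(e')}{\prod_{e\to e'}\lambda(e')}.
\]
\end{proposition}

\begin{proof}
Assume $m>0$, the other case being trivial. For every vertex $z$ of $\triangle_{i-1}$ we have
\[
\lambda(zq)\lambda(e_i)=\lambda(zr_i)\lambda(l_iq)+\lambda(zl_i)\lambda(r_iq).
\]
This is trivial if $z\in e_i$ and is the Ptolemy relation otherwise. Applying it for $i=1,\dots,m$ in turn, starting from $z=p$, gives
\[
\lambda(pq)\,\lambda(e_1)\cdots\lambda(e_m)=\sum_{S\subseteq\{e_1,\dots,e_m\}}\ \prod_{j=0}^m\lambda(z'_jz_{j+1}).
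\]
Here $z_0'=p$, $z_{m+1}=q$, and $(z_i,z_i')$ is $(l_i,r_i)$ if $e_i\in S$ and $(r_i,l_i)$ otherwise. The $j$-th factor is given by the table
\[
\begin{array}{c|cccc}
S\cap\{w_j,u_j\}&\emptyset&\{w_j\}&\{w_j,u_j\}&\{u_j\}\\ \hline
\lambda(z_j'z_{j+1})&\lambda(u_j)&\lambda(v_j)&\lambda(w_j)&0
\end{array}
\]
of which only the first two columns occur for $j=0,m$. So only closed sets contribute. For a closed set, the $j$-th factor is $\lambda(u_j)$, multiplied by $\lambda(v_j)/\lambda(u_j)$ if $w_j\in S$ and by $\lambda(w_j)/\lambda(v_j)$ if $u_j\in S$. These two ratios are the contributions of $\triangle_j$ to $Y_{w_j}$ and $Y_{u_j}$. Taking the product over $j$ gives the formula.
\end{proof}

\section{The string module associated to an arc}\label{sec:modules}

The algebra $\mathcal P(\kappa)$ is the path algebra of $Q(\kappa)$ over $\mathbb C$ modulo all paths of length two whose arrows lie in the same triangle, including the squares of the loops. Up to scalars these relations are the cyclic derivatives of the potential of \cite{LM1}. The algebra is gentle because each arc lies on two triangles. It is finite dimensional because a non-zero path turns around a single marked point on the boundary.

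We view modules as representations of $Q(\kappa)$. The indecomposable projective $P_i$ satisfies $\Hom(P_i,N)=N_i$. For an edge $e$ of $\widetilde\kappa$ put $P_e=P_{\pi(e)}$, with $P_e=0$ if $e$ is a boundary edge.

Let $\gamma$ be an arc and $pq$ a lift of it. We use the notation of Section \ref{sec:cover} with $\sigma=\kappa$, and write $\alpha_j$ for the image in $Q(\kappa)$ of the arrow $w_j\to u_j$.

\begin{definition}
The representation $M_\gamma$ has a basis vector $\xi_e$ at the vertex $\pi(e)$ for each $e\in\{e_1,\dots,e_m\}$. An arrow with lift $e\to e'$ sends $\xi_e$ to $\xi_{e'}$ if $e'$ crosses $pq$, and to $0$ otherwise. We put
\[
\M_\gamma=(M_\gamma,0)\ \text{ if }m>0,\qquad \M_\gamma=(0,P_{pq})\ \text{ if }m=0.
\]
\end{definition}

Up to isomorphism, $\M_\gamma$ depends only on the $\Gamma$-orbit of the chord $pq$. By \eqref{eq:sides}, the only non-zero actions of arrows on the basis are $\alpha_j\xi_{w_j}=\xi_{u_j}$ for $0<j<m$. Consecutive arrows $\alpha_j,\alpha_{j+1}$ lie in different triangles of $\kappa$, so they are distinct and do not form a relation. Hence for $m>0$ the representation $M_\gamma$ is a string module over $\mathcal P(\kappa)$, and it is indecomposable by \cite[\S3]{BR}.

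\subsection{A projective presentation}
Put
\[
P^1_\gamma=\bigoplus_{j=0}^mP_{u_j},\qquad P^0_\gamma=\bigoplus_{i=1}^mP_{e_i},
\]
and let $f_{e_i}$ be the standard generator of the $i$-th summand of $P^0_\gamma$. For $m>0$, define $\rho\colon P^1_\gamma\to P^0_\gamma$ by sending the generator of the $j$-th summand to
\[
\rho_j=\alpha_jf_{w_j}-f_{u_j},\qquad\text{where } f_{u_0}=f_{u_m}=0.
\]
We omit $\rho_j$ if $u_j$ is a boundary edge. For $m=0$, let $\rho$ be the map $P_{pq}\to0$.

\begin{proposition}\label{prop:presentation}
If $m>0$, then $\rho$ is the direct sum of a minimal projective presentation of $M_\gamma$ and an isomorphism.
\end{proposition}

\begin{proof}
The assignment $f_e\mapsto\xi_e$ maps the cokernel of $\rho$ onto $M_\gamma$. In the cokernel, the linear span of the $f_e$ is stable under all arrows. Indeed, by \eqref{eq:sides} an arrow leaving a crossed edge is either $w_j\to u_j$, or $u_j\to v_j$ with $0<j<m$. The first sends $f_{w_j}$ to $f_{u_j}$. The second kills $f_{u_j}=\alpha_jf_{w_j}$, because it lies in the same triangle as $\alpha_j$. So the cokernel has dimension at most $m$, and equals $M_\gamma$.

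Next, no $\rho_j$ lies in the submodule generated by the others. To see this for $0<j<m$, cut the string by redefining $\alpha_j\xi_{w_j}$ to be $0$. For $j=0$ or $m$, extend the string by making $\alpha_j\xi_{w_j}$ a new basis vector. Consecutive arrows still lie in different triangles, so in both cases we get a $\mathcal P(\kappa)$-module. In it the vectors $\xi_e$ satisfy every relation except $\rho_j$.

By Nakayama's lemma, $P^1_\gamma$ is therefore a projective cover of the kernel of $P_\gamma^0\to M_\gamma$. Write $P^0_\gamma=R\oplus R'$, where $R\to M_\gamma$ is a projective cover and $R'$ maps to zero. That kernel is $\ker(R\to M_\gamma)\oplus R'$, and the claim follows from the uniqueness of projective covers.
\end{proof}

\subsection{The $F$-polynomial}
For a module $M$, let $\Gr(M,\mathbf d)$ be the variety of its quotients with dimension vector $\mathbf d$, and let $F_M=\sum_{\mathbf d}\chi(\Gr(M,\mathbf d))\,y^{\mathbf d}$. The next lemma is a case of Haupt's formula \cite{H}. We include the short argument.

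\begin{lemma}\label{lem:euler}
We have $F_{M_\gamma}=\sum_{S\ \mathrm{closed}}\prod_{e\in S}y_{\pi(e)}$.
\end{lemma}

\begin{proof}
Fix $\mathbf d$. A coloring $c$ of $\{e_1,\dots,e_m\}$ that refines the coloring by $\pi$ grades the vector space $M_\gamma$ by colors. Let $Z_c\subseteq\Gr(M_\gamma,\mathbf d)$ be the subvariety of quotients with graded kernel. Then $Z_\pi=\Gr(M_\gamma,\mathbf d)$. If $c$ is injective, the graded subspaces are the spans of $\{\xi_e\mid e\notin S\}$, and such a span is a submodule exactly when $S$ is closed. It thus suffices to refine a non-injective $c$ strictly without changing $\chi(Z_c)$.

Let $Q_c$ be the quiver whose vertices are the colors and whose arrows are the distinct triples $(c(w_j),\alpha_j,c(u_j))$ for $0<j<m$. Then $M_\gamma$ is a representation of $Q_c$, and its subrepresentations are the graded submodules. The string traces a walk in $Q_c$ whose consecutive steps use different arrows. Choose $i<i'$ with $c(e_i)=c(e_{i'})$ and $i'-i$ minimal. Between these positions the walk is a simple cycle, so it uses some arrow $\beta$ exactly once.

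Choose integers $h(e)$ such that, for $0<j<m$, the difference $h(u_j)-h(w_j)$ is $1$ if the $j$-th step uses $\beta$ and $0$ otherwise. Every arrow of $Q_c$ acts homogeneously for $h$. Hence $s\cdot\xi_e=s^{h(e)}\xi_e$ defines a $\mathbb C^*$-action on $Z_c$, with fixed locus $Z_{(c,h)}$, and $\chi(Z_c)=\chi(Z_{(c,h)})$ by \cite{BB}. The coloring $(c,h)$ is strictly finer than $c$, since $h(e_{i'})-h(e_i)=\pm1$.
\end{proof}

\section{\texorpdfstring{$\tau$-rigidity of compatible arcs}{tau-rigidity of compatible arcs}}\label{sec:tau}

A pair $(M,P)$ of modules with $P$ projective is \emph{$\tau$-rigid} if $\Hom(M,\tau M)=0=\Hom(P,M)$. Direct sums of pairs are taken componentwise. A pair is \emph{basic} if its indecomposable summands are pairwise non-isomorphic. A basic $\tau$-rigid pair with $n$ indecomposable summands is \emph{support $\tau$-tilting}. The following holds over any finite dimensional $\mathbb C$-algebra with $n$ simple modules.

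\begin{theorem}[{\cite[Proposition 2.4 and Theorem 0.4]{AIR}}]\label{thm:AIR}\
\begin{enumerate}
\item Let $R^1\to R^0$ be a minimal projective presentation of $M$. Then $\Hom(N,\tau M)=0$ if and only if $\Hom(R^0,N)\to\Hom(R^1,N)$ is surjective.
\item A basic $\tau$-rigid pair with $n-1$ indecomposable summands has exactly two completions to a support $\tau$-tilting pair.
\end{enumerate}
\end{theorem}

Passing from one completion to the other is called \emph{mutation}. Starting from $\M_{i;t_0}=(0,P_i)$ and mutating the $k$-th summand along each edge labeled $k$, we obtain the pairs $\M_t=\bigoplus_i\M_{i;t}$ for $t\in\mathbb T_n$. These pairs and their summands are called \emph{reachable}. The \emph{mutation graph} has the isomorphism classes of the $\M_t$ as vertices and the mutations as edges.

\begin{proposition}\label{prop:rigid}
For every triangulation $\sigma$, the pair $\bigoplus_{\gamma\in\sigma}\M_\gamma$ is $\tau$-rigid.
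\end{proposition}

\begin{proof}
Let $\gamma,\delta\in\sigma$, possibly equal, and keep the notation of Section \ref{sec:modules} for $\gamma$. It suffices to show that
\[
\rho^*\colon\Hom(P^0_\gamma,M_\delta)\to\Hom(P^1_\gamma,M_\delta)
\]
is surjective. For $m>0$ this means $\Hom(M_\delta,\tau M_\gamma)=0$, by Proposition \ref{prop:presentation} and Theorem \ref{thm:AIR}(1). For $m=0$ it means $\Hom(P_{pq},M_\delta)=0$.

Let $D_0$ be the lift of $\delta$ that defines $M_\delta$, and let $e$ be an edge of $\widetilde\kappa$. The space $\Hom(P_e,M_\delta)$ has a basis consisting of the $\xi_{ge}$, where $g\in\Gamma$ and $ge$ crosses $D_0$. Label $\xi_{ge}$ by $D=g^{-1}D_0$. The basis is then indexed by the lifts $D$ of $\delta$ that cross $e$. An arrow $e\to e'$ preserves the label $D$ if $D$ crosses $e'$, and kills the vector otherwise. Thus $\rho^*$ is a direct sum of maps indexed by the lifts $D$.

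Fix $D$. Its summand is surjective if, for arbitrary scalars $\eta_j$, we can solve
\begin{equation}\label{eq:system}
c_j-c_{j+1}=\eta_j\qquad\text{for all $j$ such that $D$ crosses $u_j$}.
\end{equation}
Here $c_i$ is a free unknown if $1\le i\le m$ and $D$ crosses $e_i$, and $c_i=0$ otherwise. We have used \eqref{eq:sides} and absorbed a sign into each $\eta_j$.

Since $D$ does not cross $pq$, both its endpoints lie in one of the two closed intervals of $V$ bounded by $p$ and $q$. Suppose it is the interval containing the $r_i$. If $D$ crosses $u_j=l_jr_{j+1}$, then $r_{j+1}$ lies strictly between the endpoints of $D$ in that interval. Hence $j<m$ and $D$ crosses $e_{j+1}=l_{j+1}r_{j+1}$. So $c_{j+1}$ is free, and we solve \eqref{eq:system} for $c_{j+1}$ in increasing order of $j$.

If $D$ lies in the other interval and crosses $u_j$, then in the same way $l_j$ lies strictly between its endpoints, $j>0$, and $D$ crosses $e_j$. We then solve for $c_j$ in decreasing order of $j$.
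\end{proof}

\section{Caldero--Chapoton functions and exchange graphs}\label{sec:CC}

\subsection{Exchange relations}
Let $(M,P)$ be a $\tau$-rigid pair and $R^1\to R^0$ a minimal projective presentation of $M$. Put $\mathbf g(M,P)=[R^1]-[R^0]+[P]$, written in the basis $[P_1],\dots,[P_n]$. The \emph{Caldero--Chapoton function} of the pair is
\[
CC(M,P)=x^{\mathbf g(M,P)}F_M(\hat y_1,\dots,\hat y_n),\qquad \hat y_j=\prod_ix_i^{\bar b_{ij}(\kappa)}.
\]
For an arc $\gamma$ write $X_\gamma=CC(\M_\gamma)$. For a boundary segment put $X_\gamma=1$.

\begin{proposition}\label{prop:CC}
We have $X_\gamma=\lambda(pq)$ for every lift $pq$ of an arc $\gamma$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:expansion} with $\sigma=\kappa$. Proposition \ref{prop:presentation} gives $\mathbf g(\M_\gamma)=[P^1_\gamma]-[P^0_\gamma]$, and this also holds for $m=0$. So the fraction in front of the sum is $x^{\mathbf g(\M_\gamma)}$. Moreover $Y_e=\hat y_{\pi(e)}$, since arrows lift uniquely and a loop at $i$ contributes $x_i/x_i$. By Lemma \ref{lem:euler}, the sum is $F_{M_\gamma}(\hat y)$.
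\end{proof}

Let $\kappa(t)=(\gamma_{1;t},\dots,\gamma_{n;t})$ be the triangulation obtained from $\kappa$ by flipping along the path from $t_0$ to $t$.

\begin{proposition}\label{prop:seeds}
For all $t$ and $i$ we have $B(t)=B(\kappa(t))$ and $x_{i;t}=X_{\gamma_{i;t}}$.
\end{proposition}

\begin{proof}
This holds at $t_0$. By induction and Lemma \ref{lem:flip}, it suffices to check that the $X_\gamma$ satisfy \eqref{eq:exchange}. We use Proposition \ref{prop:CC}. Case 1 is the Ptolemy relation in a lift of the quadrilateral.

In Case 2 the digon lifts to a hexagon. Number its vertices cyclically so that $13,35,51$ lift $k$, the sides $12,34,56$ lift $a$, and the sides $23,45,61$ lift $b$. Then $24$ lifts $k'$. The Ptolemy relations for $1,2,3,5$ and for $2,3,4,5$ are
\[
X_k\,\lambda(25)=X_aX_k+X_bX_k,\qquad X_kX_{k'}=X_b^2+X_a\,\lambda(25).
\]
By induction $X_k$ is a cluster variable, hence non-zero. So $\lambda(25)=X_a+X_b$ and $X_kX_{k'}=X_a^2+X_aX_b+X_b^2$.
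\end{proof}

\subsection{Isomorphism of exchange graphs}

\begin{lemma}\label{lem:injective}
For $\gamma\in\kappa(t)$ and any arc $\delta$, the following are equivalent:
\begin{enumerate}
\item the lifts of $\gamma$ and of $\delta$ form the same set of chords;
\item $\M_\gamma\cong\M_\delta$;
\item $X_\gamma=X_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow from the definitions. Assume (3), let $pq$ be a lift of $\delta$, and put $\sigma=\kappa(t)$. By Propositions \ref{prop:CC} and \ref{prop:seeds}, $\lambda$ takes the value $x_{i;t}$ on the lifts of $\gamma_{i;t}$. So Proposition \ref{prop:expansion} writes $X_\delta=\lambda(pq)$ as a sum of Laurent monomials in the algebraically independent elements $x_{1;t},\dots,x_{n;t}$, with one term of coefficient $1$ for each closed set.

If $pq$ crossed an edge of $\widetilde\sigma$, there would be at least two closed sets, and the sum could not be the single variable $X_\gamma$. Hence $pq$ is an edge of $\widetilde\sigma$. Since $\lambda(pq)=X_\gamma$, it is a lift of $\gamma$. Taking $\Gamma$-orbits gives (1).
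\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The pair $\bigoplus_i\M_{\gamma_{i;t}}$ is $\tau$-rigid by Proposition \ref{prop:rigid}. Its $n$ summands are indecomposable, and they are pairwise non-isomorphic by Lemma \ref{lem:injective}. So it is support $\tau$-tilting.

A flip replaces one summand $\M_\gamma$ by $\M_{\gamma'}$. Some lift of $\gamma'$ crosses a lift of $\gamma$, whereas lifts of $\gamma$ do not cross each other. So $\M_{\gamma'}\not\cong\M_\gamma$ by Lemma \ref{lem:injective}, and the flip is a mutation by Theorem \ref{thm:AIR}(2). As $\M_{\gamma_{i;t_0}}=(0,P_i)$, induction gives $\M_{i;t}\cong\M_{\gamma_{i;t}}$ for all $i$ and $t$. Proposition \ref{prop:seeds} now yields
\[
CC(\M_{i;t})=x_{i;t}.
\]
Thus $CC$ maps the reachable indecomposable pairs onto the cluster variables. It is injective on isomorphism classes by Lemma \ref{lem:injective}.

Let $s,t\in\mathbb T_n$. If the seeds at $s$ and $t$ agree up to relabeling, then $\M_s\cong\M_t$ by injectivity. Conversely, suppose $\M_s\cong\M_t$. By Lemma \ref{lem:injective}, after relabeling, $\gamma_{i;s}$ and $\gamma_{i;t}$ lift to the same chords for every $i$. These chords and the boundary edges determine the lifted triangles. The triangles determine the quiver, including its loops, and hence the matrix. By Proposition \ref{prop:seeds}, the two seeds agree up to relabeling.

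We therefore have a bijection between the vertices of the two graphs. It is a graph isomorphism, because in both graphs the edges are the images of the edges of $\mathbb T_n$.
\end{proof}

\begin{remark}
The bijection extends to cluster monomials. The $\mathbf g$-vector is additive, and the $\mathbb C^*$-action scaling $N$ shows that $F_{M\oplus N}=F_MF_N$. Hence $CC(\bigoplus_i\M_{i;t}^{a_i})=\prod_ix_{i;t}^{a_i}$. If a product of functions $X_\delta$ equals this monomial, then each factor has only one term in its expansion with respect to $\kappa(t)$, so each factor is one of the $x_{i;t}$. Thus the monomial determines the pair.

Fu--Geng--Liu--Zhou \cite{FGLZ} proved that the support $\tau$-tilting graph of a finite dimensional gentle algebra is connected. As observed in \cite{LM1}, this allows one to drop the word ``reachable''. We have not used their result.
\end{remark}

\section{\texorpdfstring{An example in affine type $\widetilde C_2$}{An example in affine type C2}}\label{sec:example}

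Take the digon with two orbifold points from \cite[Section 11]{LM1}. The quiver $Q(\kappa)$ is $3\to2\to1$ with loops at $1$ and $3$, so $\hat y_1=x_2$, $\hat y_2=x_3/x_1$ and $\hat y_3=1/x_2$. Flip at $1$, $3$ and $2$, and let $\gamma$ be the last arc created.

A lift of $\gamma$ crosses five edges $e_1\to e_2\to e_3\to e_4\to e_5$, lying over $3,3,2,1,1$. In its zigzag, $u_0$ lies over $2$, $u_j=e_{j+1}$ for $1\le j\le4$, and $u_5$ is a boundary edge. Removing an isomorphism from $\rho$ leaves the minimal presentation $P_2\to P_3$. The closed sets are the six initial segments of $e_1,\dots,e_5$. Therefore
\[
X_\gamma=\frac{x_2}{x_3}\Big(1+\hat y_3+\hat y_3^2+\hat y_3^2\hat y_2\,(1+\hat y_1+\hat y_1^2)\Big)=\frac{(1+x_2+x_2^2)(x_1+x_3)}{x_1x_2x_3}.
\]
On the cluster side, the first two mutations give $x_i'=(1+x_2+x_2^2)/x_i$ for $i=1,3$. The third gives $(x_1'+x_3')/x_2$, which equals $X_\gamma$.

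\section{Final considerations}\label{sec:final}

The order of the orbifold points enters through one fact: a singular triangle lifts to a triangle. This turns the vanishing square of a loop into an ordinary triangle relation, and it splits Chekhov--Shapiro's trinomial relation into two Ptolemy relations.

The methods of \cite{LM1} give more than Theorem \ref{thm:main}. They also determine the semistable subcategories and wall-crossing functions on the reachable walls of the stability scattering diagram of $\mathcal P(\kappa)$. The argument above bypasses those results and does not reprove them.

\end{document}
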